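\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\setlist[enumerate]{label=\upshape(\itshape\alph*\upshape)}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dig}{dig}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\cut}{cut}
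\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[The minimum degree problem for simplicial complexes]{The minimum degree problem for simplicial complexes is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha(d)$ be the infimum of $|\cS|/|V(\cS)|$ over all simplicial complexes~$\cS$ of minimum degree greater than~$d$. F\"uredi and Pach asked for the determination of this function, and exact formulae are known near powers of two. We show that, unless $\mathrm P=\mathrm{NP}$, there is no efficiently computable formula for general~$d$. In fact, for every $\eps>0$ it is NP-hard to approximate $\alpha(d)$ within an additive error of $d\cdot 2^{-(\log d)^\eps}$. We also prove that deciding the arrow relation $(n,m)\to(n-1,m-d)$ for traces of finite sets is coNP-hard.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{simplicial complex} we mean a finite non-empty family $\cS$ of finite sets that contains all subsets of its members. The members are its \emph{edges}, their union $V(\cS)$ is its \emph{vertex set}, and the \emph{degree} of a vertex is the number of edges it lies in. We study the function
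\[
\alpha(d)=\inf\bigl\{|\cS|/|V(\cS)|\colon V(\cS)\ne\varnothing \text{ and every vertex of $\cS$ has degree greater than $d$}\bigr\}\,.
\]
It comes from the theory of traces. One writes $(n,m)\to(n-1,m-d)$ if every family of $m$ subsets of an $n$-set has at least $m-d$ distinct traces on some $(n-1)$-set. For $m\le 2^n$, Frankl~\cite{F} showed that this relation fails if and only if some complex with $n$ vertices and at most $m$ edges has minimum degree greater than~$d$. Frankl and Tokushige~\cite[Problem~3.8]{FT} ask for the largest $m=m(n,d)$ for which it holds, and the older problem of F\"uredi and Pach~\cite{FP} asks for $\lim_{n\to\infty}m(n,d)/n=\alpha(d)$.

The infinite families of known values all lie near powers of two. The identity
\[
\alpha(2^j-c)=\frac{2^{j+1}-c}{j+1}
\]
is due to Frankl~\cite{F} for $c=1$ and to Watanabe and Frankl~\cite{WF} for $c=2$; the latter authors also found $\alpha(2^j)$. Piga and Sch\"ulke~\cite{PS} reached $c\le (j+1)/4$, and Reiher and Sch\"ulke~\cite{RS} obtained the full range $1\le c\le j$. Independently, Li, Ma, and Rong~\cite{LMR} treated $1\le c\le j+1$ for large~$j$, the formula being different for $c=j+1$. In particular, $\alpha(d)$ has the order of magnitude $d/\log d$. We refer to~\cite{survey} for a survey.

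Reiher and Sch\"ulke point out that a formula covering all $d$ is missing. Our main result says that one should not expect any, not even one with a small error term. Here and below, integers are given in binary and logarithms are to base~$2$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ it is NP-hard to compute, given $d$, a rational number that differs from $\alpha(d)$ by at most $d\cdot 2^{-(\log d)^\eps}$.
\end{theorem}

Thus, unless $\mathrm P=\mathrm{NP}$, no expression that can be evaluated in time polynomial in $\log d$ equals $\alpha(d)$, or equals it up to $O(d^{1-\eps})$. A stronger hypothesis excludes much larger error terms.

\begin{theorem}\label{thm:eth}
If the exponential time hypothesis holds, then no polynomial time algorithm approximates $\alpha(d)$ within $d\cdot 2^{-(\log\log d)^{13}}$ for all large $d$.
\end{theorem}

The problem of Frankl and Tokushige is intractable as well.

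\begin{theorem}\label{thm:arrow}
Given $n$, $m$, and $d$, it is coNP-hard to decide whether $(n,m)\to(n-1,m-d)$.
\end{theorem}

These are statements about the worst case. They leave room for formulae for special families of~$d$, and they do not decide whether $\alpha(d)$ is always rational. An earlier hardness result in the theory of traces is due to Raggi~\cite{Raggi}; there the input is a forbidden matrix. In Theorem~\ref{thm:main} the whole input is the degree.

\subsection*{Overview}
In Section~\ref{sec:upper} we glue initial segments of the colexicographic order along single vertices. Doing this economically is a bin packing problem: the vertices are bins, and the degrees occurring in the glued complexes are items. In Section~\ref{sec:lower} we prove that suitable dual solutions of this packing problem, in the spirit of~\cite{GG}, bound $\alpha(d)$ from below with very high precision. As in~\cite{F} we give weights to the vertices, and as in~\cite{PS,LMR,RS} we average them over groups of vertices. The groups are found by means of a stability theorem of Ellis, Keller, and Lifshitz~\cite{EKL}, which we adapt in Section~\ref{sec:prelim}.

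In Section~\ref{sec:reduction} we encode an exact cover problem in the digits of~$d$. The obstacle is that different digits create items of very different sizes, which hardly interact. We overcome it by arranging that many large bins are best filled with copies of one small item~$u$. What remains of these bins are their residues modulo~$u$. These residues can be prescribed, and they give rise to a knapsack problem. Section~\ref{sec:prices} contains the dual solution and Section~\ref{sec:packing} the matching packing.

\section{Upper bounds}\label{sec:upper}

Throughout, $\ell$ is a large integer and
\[
k\ge \ell^{12}\,,\qquad U=2^{k-1}\,,\qquad \Lambda=\ell^3\,,\qquad 1\le a\le 2^{\ell-1}\,.
\]
Asymptotic notation refers to $\ell\to\infty$, and implied constants are absolute. We shall study $\alpha(aU-1)$. The \emph{link} of $x$ in a family $\cF$ is $\cF_x=\{F\sm\{x\}\colon x\in F\in\cF\}$.

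Let $\cR(t)$ consist of the sets of positions of the ones in the binary expansions of $0,\dots,t-1$. Write $\|t\|_j$ for the distance from $t$ to the nearest multiple of $2^{j+1}$, and put $t^{(j)}=t-\|t\|_j$. Exactly $t^{(j)}/2$ members of $\cR(t)$ contain $j$.

\begin{dfn}
For $1\le t\le 2^\ell$, a \emph{cluster of type $t$} is a copy of $\cR(2^kt)$. Its \emph{core} consists of the vertices corresponding to $0,\dots,k-1$.
\end{dfn}

Such a cluster has $2tU$ edges and is invariant under adding core vertices to edges or removing them. The link of a core vertex is a copy of $\cR(tU)$, and for $0\le j<\ell$ the link of $k+j$ is a copy of $\cR(t^{(j)}U)$. We say that the cluster \emph{costs} $2t$ and supplies one \emph{item} for each of its vertices: $k$ items of size $t$, and one of size $t^{(j)}$ for every $j<\ell$ with $t^{(j)}>0$.

\begin{lemma}\label{lem:glue}
Suppose that the items of some clusters of total cost $C$ are distributed into $n$ groups, each of total size between $a+1$ and $2a$. Then there is a complex $\cS$ of minimum degree at least $aU$ with $|\cS|\le CU|V(\cS)|/n$ and $|V(\cS)|\le(2an)^{O(1)}$.
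\end{lemma}

\begin{proof}
There are at most $2an$ items. For some odd $P\le (2an)^{O(1)}$ we can greedily give them distinct labels $z_\iota\in\ZZ/P\ZZ$ whose non-zero differences are all distinct. Our vertices are the pairs $(v,z)$, where $v$ is a group and $z\in\ZZ/P\ZZ$. For every cluster and every $z$ we take the copy of this cluster that places an item $\iota$ from group $v$ on $(v,z+z_\iota)$. Any two of these copies share at most one vertex, and $(v,z)$ receives each item of $v$ exactly once. So their union has at most $CUP$ edges, and all degrees are at least $(a+1)U-2a\ge aU$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Digit sums}
Let $\dig(m)$ be the binary digit sum of $m$, and for $0\le t\le 2^\ell$ set
\[
H(t)=-2\sum_{m<t}\dig(m)=-\sum_{j<\ell}t^{(j)}\,.
\]
This function is $2\ell$-Lipschitz, and $H(2^f)=-f2^f$. By the edge isoperimetric inequality~\cite{Harper,Hart}, $t$ points of a discrete cube span at most $-H(t)/2$ cube edges, with equality for $\cR(t)$.

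\begin{fact}\label{fact:H}
Whenever the terms are defined, the following hold.
\begin{enumerate}
\item For $|z|\le 2^f$ the number $\Gamma_f(z)=H(2^f+z)-H(2^f)+fz$ satisfies
\[
\Gamma_f(z)=H(|z|)+f|z|-2\max\{z,0\}\,.
\]
\item $H(v+w)\le H(v)+H(w)-2\min\{v,w\}$.
\item $-t\log t\le H(t)\le -t\log t+t$.
\end{enumerate}
\end{fact}

\begin{proof}
For $m<2^f$ we have $\dig(2^f+m)=1+\dig(m)$ and $\dig(2^f-1-m)=f-\dig(m)$, which gives~(a). For~(b), place $\cR(v)$ and $\cR(w)$ in opposite halves of a cube. Part~(c) follows from~(a) by induction, because $2y\le(1+y)\log(1+y)-y\log y\le 1+y$ for $0\le y\le1$.
\end{proof}

\subsection{Almost extremal links}
We quote two theorems.

\begin{theorem}[Katona~\cite{K}]\label{thm:katona}
If $\cL$ is a complex and $\varphi$ is non-increasing, then $\sum_{A\in\cL}\varphi(|A|)\ge\sum_{A\in\cR(|\cL|)}\varphi(|A|)$.
\end{theorem}

\begin{theorem}[Ellis, Keller, and Lifshitz~\cite{EKL}]\label{thm:ekl}
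If a subset $\cL$ of a discrete cube spans $D$ fewer cube edges than $\cR(|\cL|)$, then $|\cL\sd\cG|=O(D)$ for some image $\cG$ of $\cR(|\cL|)$ under an automorphism of the cube.
\end{theorem}

We need a version of Frankl's weights for families that are not closed under subsets. Put $\omega(j)=k^2/(2j)$ for $j\ge k/3$ and $\omega(j)=3k-9j/2$ for $j\le k/3$. Then $\omega(j)\le k^2/(2j)$, and on $[0,2k]$ the function $\omega$ is at least $k/4$ and has slopes in $[-9/2,-1/8]$. For $A\in\cL$ let $\out_\cL(A)$ be the number of $v\in A$ with $A\sm\{v\}\notin\cL$ if $|A|\ge k/7$, and let $\out_\cL(A)=|A|$ otherwise. Define
\[
\mu(\cL)=\frac{|\cL|}U\qquad\text{and}\qquad
\Omega(\cL)=\frac1U\sum_{A\in\cL}\bigl(\omega(|A|+1)+5\out_\cL(A)\bigr)\,.
\]
If $\cL$ is a complex, then each summand is at most $k^2/(2|A|+2)$. Hence every complex $\cS$ satisfies
\begin{equation}\label{eq:double}
\sum_{x\in V(\cS)}\Omega(\cS_x)\le \frac{k^2}2\,\mu(\cS)\,.
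\end{equation}
For $0\le t\le 2^\ell$ put $\beta(t)=U^{-1}\sum_{A\in\cR(tU)}\omega(|A|+1)-kt$.

\begin{fact}\label{fact:beta}
The function $\beta$ is $O(\ell)$-Lipschitz, and $k\beta(t)+\sum_{j<\ell}\beta(t^{(j)})=kH(t)+o(1)$.
\end{fact}

\begin{proof}
The number $k+\beta(t+1)-\beta(t)$ is the average of $\omega(1+\dig(t)+|B|)$ over $B\subseteq[k-1]$. The average of $k^2/(2|B|+2)$ is $k(1-2^{-k})$, and sets with $|B|<k/3$ are exponentially rare. This proves the first statement. For the same reason, the sum of $|F|\,\omega(|F|)/U$ over the edges $F$ of a cluster of type $t$ is $k^2t+o(1)$. Evaluated vertex by vertex, this sum is $k(kt+\beta(t))+\sum_j(kt^{(j)}+\beta(t^{(j)}))$.
\end{proof}

Let $\xi(\cL)=1+\min\mu(\cL\sd\cG)$, where $\cG$ runs over all copies of the families $\cR(tU)$ with $0\le t\le 2^\ell$ on the ambient ground set.

\begin{lemma}\label{lem:local}
There is an absolute constant $c\in(0,1/10)$ such that the following holds. If all members of $\cL$ have size less than $2k$ and $t=\min\{\lfloor\mu(\cL)\rfloor,2^\ell\}$, then
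\[
\Omega(\cL)\ge kt+\beta(t)+c\,(\xi(\cL)-1)\,.
\]
\end{lemma}

\begin{proof}
Let $O$ be the number of pairs $(A,v)$ with $v\in A\in\cL$ and $A\sm\{v\}\notin\cL$, so that $\cL$ spans $\sum_{A\in\cL}|A|-O$ cube edges. Apply the usual down-shifts until a family $\cL'$ closed under subsets arises. They do not decrease the number of spanned cube edges, so they decrease $\sum|A|$ by at most $O$. Therefore $|\cL\sd\cL'|\le 2O$ and
\[
U\Omega(\cL)\ge\sum_{A\in\cL'}\omega(|A|+1)+O/2\,.
\]
Choose $\cL''\subseteq\cL'$ closed under subsets and of size $tU$. Each member of $\cL'\sm\cL''$ contributes at least $k/4$ to the last sum. Put $D=\sum_{A\in\cR(tU)}|A|-\sum_{A\in\cL''}|A|$. By Theorem~\ref{thm:katona} with $\varphi(j)=\omega(j+1)+j/8$ for $j<2k$, the members of $\cL''$ contribute at least $U(kt+\beta(t))+D/8$.

Theorem~\ref{thm:ekl} yields a family $\cG$ whose distance from $\cL''$ is at most a constant times~$D$, and which is a copy of $\cR(tU)$ with some coordinates reflected. Undoing a reflection is a down-shift of $\cG$, and it does not increase the distance from $\cL''$. So we may assume that $\cG$ is a copy of $\cR(tU)$, and the triangle inequality completes the proof.
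\end{proof}

\section{Lower bounds}\label{sec:lower}

In the next theorem one should think of $2(kv+\pi(v))/k^2$ as the value of an item of size~$v$. The function $h$ is chosen so that the items of a cluster are together worth exactly its cost, provided that $h$ is used instead of $\pi$ for the core.

\begin{theorem}\label{thm:lower}
Let $\pi\colon\ZZ\to\mathbb R$ be subadditive with $|\pi(v)|\le\Lambda|v|$ for all $v$, and set
\begin{equation}\label{eq:h}
h(t)=H(t)-\frac1k\sum_{j<\ell}\pi(t^{(j)})\,.
\end{equation}
Let $\Pi$ be real, and suppose that all integers $t,\tau$ with $0\le2\tau\le t\le2^\ell$ satisfy
\begin{equation}\label{eq:dual}
\pi(t)\le h(t)\qquad\text{and}\qquad \pi(a-t-\tau)+\pi(\tau)+h(t)\ge\Pi+\tau/10\,.
\end{equation}
Then $\alpha(aU-1)\ge\bigl(2(ka+\Pi)/k^2-1\bigr)U$.
\end{theorem}

The proof occupies the rest of this section. Put $\gamma=\beta-\pi$ and $\hat\gamma=\beta-h$. Then $\hat\gamma\le\gamma$, and Fact~\ref{fact:beta} gives
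\begin{equation}\label{eq:balance}
k\hat\gamma(t)+\sum_{j<\ell}\gamma(t^{(j)})=o(1)\,.
\end{equation}
Since $\pi$ is $\Lambda$-Lipschitz, $\gamma$ is $O(\Lambda)$-Lipschitz. By~\eqref{eq:balance}, the function $\hat\gamma$ has a Lipschitz constant $O(\ell\Lambda/k)=o(k^{-1/2})$. Both functions vanish at $0$.

Let $\cS$ be a complex with vertex set $V$ and minimum degree at least $aU$. A maximal edge with more than $k+\ell$ vertices can be deleted without violating this, so we assume that there is none.

We now remove clusters from $\cS$ one at a time. At each stage there is a current family $\cF\subseteq\cS$, and each vertex is \emph{active} or \emph{retired}. Initially $\cF=\cS$ and all vertices are active. Write $d(x)=\mu(\cF_x)$. Put $\xi(x)=\xi(\cF_x)$ if $x$ is active, and $\xi(x)=d(x)$ if $x$ is retired.

\begin{claim}\label{cl:find}
If $\sum_x\xi(x)<k^{-1/2}\sum_xd(x)$, then there are a cluster $\cP$ on a subset of $V$, say of type $t$, and a set $G$ of $k-O(\sqrt k)$ active core vertices of $\cP$ with the following property. The numbers $\Xi=\sum_{x\in G}\xi(x)$ and $\eta(x)=\mu(\cF_x\sd\cP_x)$ satisfy
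\[
\sum_{x\in G}\eta(x)\le13\,\Xi\qquad\text{and}\qquad \eta(x)+1\le t/5\quad\text{for all }x\in G\,.
\]
\end{claim}

\begin{proof}
Call an active vertex $x$ \emph{clean} if $\xi(x)\le d(x)/100$. For such $x$ fix a copy $\cG_x$ of some $\cR(t(x)U)$ attaining the minimum in the definition of $\xi(x)$. Then $t(x)\ge99\xi(x)$, and $\cP^x=\cG_x\cup\{A\cup\{x\}\colon A\in\cG_x\}$ is a cluster of type $t(x)$ with $x$ in its core. Let $K_x$ be the set of its other $k-1$ core vertices. For all remaining vertices put $K_x=\varnothing$. Call $x$ and $z$ \emph{partners} if $x\in K_z$ and $z\in K_x$.

Set $N=\sum_xd(x)$. We consider the triples $(x,z,F)$ with $x\ne z$ and $x,z\in F\in\cF$, giving each the weight $1/U$. Those with $z\notin K_x$ weigh at most
\[
\sum_x\bigl(\ell d(x)+200k\xi(x)\bigr)\le201\sqrt kN\,.
\]
Call a clean vertex $z$ \emph{fine} if the triples $(x,z,F)$ in which $x$ is not a partner of $z$ weigh at most $10^5\sqrt k\,d(z)$. By Markov's inequality, the vertices that are not fine contribute at most $N/100$ to $N$. If $z$ is fine and $x\in K_z$, then the triples $(x,z,F)$ weigh at least $t(z)/2-\xi(z)\ge0.48\,d(z)$. Hence $z$ has $k-O(\sqrt k)$ partners.

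It follows that the triples in which $x$ and $z$ are fine partners weigh at least
\[
(k-O(\sqrt k))\cdot0.48\cdot0.99N-kN/100\ge0.4kN\,.
\]
By symmetry, at least half of them satisfy $\xi(x)\ge\xi(z)$. So some fine vertex $z$ has at least $k/5$ partners $x$ with $\xi(x)\ge\xi(z)$. Let $G$ be the set of all partners of $z$, and put $\cP=\cP^z$ and $t=t(z)$. Note that $\xi(z)\le5\Xi/k$.

Let $x\in G$. Both $\cP$ and $\cP^x$ have $x$ and $z$ in their cores, and on the sets containing $x$ and $z$ they differ from $\cF$ in at most $\xi(z)U$ and $\xi(x)U$ members, respectively. Thus $\mu(\cP\sd\cP^x)\le4(\xi(x)+\xi(z))$, which implies
\[
\eta(x)\le3\xi(x)+2\xi(z)\qquad\text{and}\qquad|t(x)-t|\le2(\xi(x)+\xi(z))\,.
\]
Summing the first estimate gives $\sum_{x\in G}\eta(x)\le13\Xi$. The second gives $\xi(x)\le t/95$, and so $\eta(x)+1\le t/5$.
\end{proof}

As long as the hypothesis of the claim holds, we perform the following \emph{round}. The $O(\sqrt k)$ vertices of $\cP$ outside $G$ are called \emph{special}. For each of them, say $y$, we record $\cF_y\cap\cP_y$ as a \emph{part} of $\cS_y$. Then we replace $\cF$ by $\cF\sm\cP$ and retire the vertices in $G$. There are at most $2|V|/k$ rounds.

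In any round, with $\cF$ as at its beginning, we have the following estimates. By Claim~\ref{cl:find},
\begin{equation}\label{eq:few}
\text{only $O(\Xi U/k)$ members of $\cF\sd\cP$ have at least $k/8$ vertices in $G$.}
\end{equation}
At most $U$ members of $\cP$ have fewer vertices in $G$, and $\Xi\ge k/2$. So $\mu(\cP\sm\cF)=O(\Xi/k)$. Put $v_y=\lfloor\mu(\cF_y\cap\cP_y)\rfloor$ for special $y$. This number differs from $\mu(\cP_y)$ by $O(\Xi/k)$. Using $\hat\gamma\le\gamma$ for the special core vertices, we infer from~\eqref{eq:balance} that
\begin{equation}\label{eq:round}
|G|\hat\gamma(t)+\sum_{y\text{ special}}\gamma(v_y)\ge-O(\sqrt k\Lambda\Xi/k)=-o(\Xi)\,.
\end{equation}

When the process has stopped, every link $\cS_x$ is partitioned into a number $m_x$ of recorded parts and a \emph{rest} $\cL_x$. Clearly $\sum_xm_x\le|V|$. Let $\cut(x)U$ be the number of pairs $(A,v)$ with $v\in A\in\cS_x$ and $|A|\ge k/7$ for which $A$ and $A\sm\{v\}$ lie in different classes of this partition. The values of $\Omega$ on the classes add up to $\Omega(\cS_x)+5\cut(x)$.

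\begin{claim}\label{cl:cut}
We have $\sum_x\cut(x)=o\bigl(\sum\Xi\bigr)$, where the second sum extends over all rounds.
\end{claim}

\begin{proof}
Consider a pair $(A,v)$ counted by $\cut(x)$, and put $F=A\cup\{x\}$. In some round $x$ is special and $F\sm\{v\}\in\cP$. Clusters from different rounds have disjoint sets $G$, so they share only $O(\sqrt k)$ vertices. Thus neither $F\sm\{v\}$ nor $F$ lies in any other cluster. Consequently $F\in\cF\sm\cP$ at the beginning of this round, and $F$ has at least $k/8$ vertices in $G$. Given $F$, there are $O(\sqrt k)$ choices for $x$. There are at most $\ell$ choices for $v$, because $v$ is not in the core, and if $F\not\subseteq V(\cP)$ there is only one. By~\eqref{eq:few}, the round contributes $O(\ell\,\Xi/\sqrt k)=o(\Xi)$.
\end{proof}

Fix a vertex $x$. Let $v_1,\dots,v_{m_x}$ be the numbers $\lfloor\mu(\cdot)\rfloor$ of its parts, and put $t_x=\min\{\lfloor\mu(\cL_x)\rfloor,2^\ell\}$. Let $\tau_x$ be the sum of those $v_i$ whose parts were recorded after $x$ had retired; so $\tau_x=0$ if $x$ is still active. If $x$ retired in a round with data $t$, $\xi(x)$, $\eta(x)$, then
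\begin{equation}\label{eq:late}
\tau_x\le\eta(x)\,,\qquad|t_x-t|\le\eta(x)+1\,,\qquad\xi(x)\le\xi(\cL_x)+\tau_x+m_x\,.
\end{equation}
In particular, $2\tau_x\le t_x$ always holds. The integer $z=t_x+\sum v_i-a$ is at least $-m_x-1$. By~\eqref{eq:dual} and the properties of $\pi$ we have $h(t_x)+\sum\pi(v_i)\ge\Pi+\tau_x/10-\Lambda|z|$. Applying Lemma~\ref{lem:local} to all classes of $\cS_x$, we therefore obtain
\begin{equation}\label{eq:vertex}
\Omega(\cS_x)+5\cut(x)\ge ka+\Pi-3k(m_x+1)+\sum_i\gamma(v_i)+\bigl(\hat\gamma(t_x)+c\,\xi(\cL_x)+\tau_x/10\bigr)\,.
\end{equation}

For retired $x$ the last bracket is at least $\hat\gamma(t)+c\,\xi(x)-m_x-o(\eta(x)+1)$ by~\eqref{eq:late}, where $t$, $\xi(x)$, and $\eta(x)$ refer to its round. For active $x$ it is at least $c\,\xi(x)-o(k^{-1/2})d(x)$, where $\xi(x)$ and $d(x)$ refer to the final stage. As the process has stopped,
\[
k^{-1/2}\sum_{x\text{ active}}d(x)\le\sum_{x\text{ active}}\xi(x)+\sum_{x\text{ retired}}d(x)\le\sum_{x\text{ active}}\xi(x)+13\sum\Xi\,.
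\]
Now we sum~\eqref{eq:vertex} over $x$ and use~\eqref{eq:round} and Claim~\ref{cl:cut}. The result is
\[
\sum_x\Omega(\cS_x)\ge\bigl(ka+\Pi-O(k)\bigr)|V|+(c-o(1))\Bigl(\sum\Xi+\sum_{x\text{ active}}\xi(x)\Bigr)\,.
\]
Together with~\eqref{eq:double} this proves Theorem~\ref{thm:lower}.\qed

\section{The reduction}\label{sec:reduction}

An instance of \emph{exact cover} of order $r$ is a list of non-empty sets $S_1,\dots,S_r\subseteq[r]$. It is \emph{solvable} if some of them partition $[r]$. Deciding this is NP-complete~\cite{Karp}, and by padding we may assume that $r$ is large. The exponential time hypothesis excludes algorithms with running time $2^{o(r)}$, by the sparsification lemma~\cite{IPZ} and the standard linear reduction from $3$-SAT.

\begin{theorem}\label{thm:reduction}
There is a constant $C$ such that, given an instance of order $r\ge C$, one can compute in polynomial time integers $\ell=O(r^6)$ and $a\le2^{\ell-1}$ and, for any given integer $k\in[\ell^{12},2^r]$, a rational number $\alpha_0$ with the following properties, where $U=2^{k-1}$.
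\begin{enumerate}
\item If the instance is solvable, then $\alpha(aU-1)\le(\alpha_0+1)U$, and this is witnessed by a complex with at most $2^{r^C}$ vertices.
\item If it is not solvable, then $\alpha(aU-1)\ge(\alpha_0+3)U$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main}--\ref{thm:arrow} assuming Theorem~\ref{thm:reduction}]
Put $d=aU-1$. Any approximation of $\alpha(d)$ with error at most $2^{-\ell}d<U$ decides the instance. For Theorem~\ref{thm:main} take $k=\ell^{12+\lceil1/\eps\rceil}$. Then $d$ has polynomially many digits and $(\log d)^\eps\ge\ell$. For Theorem~\ref{thm:eth} take $k=2^{\lceil\sqrt r\rceil}$. Then $(\log\log d)^{13}\ge\ell$, and a polynomial time approximation would decide the instance in time $2^{O(\sqrt r)}$.

For Theorem~\ref{thm:arrow} take $k=\ell^{12}$, $n=2^{\lceil r^C\rceil+\ell+3}$, and $m=\lfloor(\alpha_0+2)Un\rfloor$. If the instance is not solvable, then $(n,m)\to(n-1,m-d)$ by~(b). If it is solvable, place as many disjoint copies of the complex from~(a) on $n$ vertices as possible, and cover each remaining vertex by a simplex with $k+\ell$ vertices. This uses at most $(\alpha_0+1)Un+Un/4\le m$ edges, so the relation fails.
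\end{proof}

The rest of the article is the proof of Theorem~\ref{thm:reduction}. In this section we construct $a$.

\subsection{A knapsack problem}
We use a variant of the digit encoding from~\cite{Karp}. Put $X=2^r$, $Z=X^{2r}$, $M=Z^{4r+3}$, and $\eps_j=Z^{1-2j}-Z^{-2j}$ for $j\in[2r+1]$. Writing $\star=2r+2$, we define $y_0=0$,
\begin{align*}
y_i&=X^{-i}\Bigl(\eps_{r+i}+\sum_{j\in S_i}\eps_j\Bigr)\quad\text{for }1\le i\le r\,,\qquad y_i=\eps_i\quad\text{for }r<i\le2r+1\,,\\
y_\star&=M^{-1}\Bigl(X^{r+1}-\sum_{j=1}^{2r+1}\eps_j\Bigr)\,.
\end{align*}
For $i\ne0$ the number $y_i$ is an alternating sum of powers of $X$, and no power occurs in two of these sums. Moreover, $My_i$ is an integer for $i\ne\star$.

\begin{lemma}\label{lem:knapsack}
The equation $\sum_{i=0}^\star c_i(1-y_i)=M$ has a solution in non-negative integers with $c_\star\ge1$ if and only if the instance is solvable. In this case there is a solution with $c_\star=M$ and $\sum_{i\ne\star}c_i=X^{r+1}$.
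\end{lemma}

\begin{proof}
Consider a solution with $c_\star\ge1$. The numbers $Z^{4r+2}y_i$ with $i\ne\star$ are integers, while $Z^{4r+2}My_\star$ is odd. So $M$ divides $c_\star$, and hence $c_\star=M$. The equation becomes $\sum_{i\ne\star}c_i(1-y_i)=X^{r+1}-\sum_j\eps_j$. As $y_i\le1/Z$, it splits into
\[
\sum_{i\ne\star}c_i=X^{r+1}\qquad\text{and}\qquad\sum_{i\ne\star}c_iy_i=\sum_j\eps_j\,.
\]
On the left side of the second equation, the coefficient of each $\eps_j$ is a multiple of $X^{-r}$ not exceeding $X^{r+1}$. Since $\eps_{j+1}=Z^{-2}\eps_j$, all these coefficients are $1$. For $j=r+i$ with $i\in[r]$ this says $c_iX^{-i}+c_{r+i}=1$, whence $c_i\in\{0,X^i\}$. The coefficients with $j\le r$ now show that the sets $S_i$ with $c_i\ne0$ partition $[r]$. Conversely, such a partition determines $c_1,\dots,c_{2r+1}$ in this way, and $c_0$ can be chosen to make their sum with it equal to $X^{r+1}$.
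\end{proof}

\subsection{Prescribing residues}
A positive integer $b=2^{p_1}-2^{p_2}+\dots\pm2^{p_n}$ is \emph{alternating} if $p_{i-1}-p_i\ge r$ for all $i>1$. Its \emph{tails} are the numbers $2^{p_i}-2^{p_{i+1}}+\cdots$ with $i\in[n]$. The following is immediate from the definition of $\|\cdot\|_j$.

\begin{fact}\label{fact:tails}
\begin{enumerate}
\item If $b$ is alternating, then $\|b\|_j$ is the tail beginning with $2^{p_i}$ for $p_i\le j<p_{i-1}$, where $p_0=\infty$, and it is $0$ for $j<p_n$.
\item If $b=2^f+z$ with $0<z<2^{f-1}$, then $\|b\|_j=b$ for $j>f$ and $\|b\|_j=\|z\|_j$ for $j<f$. Moreover, $b^{(f)}=2z$.
\end{enumerate}
\end{fact}

Define integers by
\begin{gather*}
2^L=M^6\,,\qquad Q=2^L-1\,,\qquad s=2Lr^3\,,\qquad e=5s/2\,,\qquad\ell=4s\,,\\
2^p=2^sM^4\,,\qquad T=2^q=2^{p+1}M\,,\qquad x_i=2^p(1-y_i)\,,\qquad T_i=X^{i+1}T\,,
\end{gather*}
where $0\le i\le\star$. Note that $\ell=O(r^6)$. The numbers $x_i$ and $T_i-x_i$ are alternating, and all $x_i$ are multiples of $2^sM^2$. Let $\cK$ consist of $T$, the numbers $T_i\pm x_i$, and all tails of the numbers $x_i$. Then $|\cK|\le3r^2$.

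Put $R=2^{s+L-1}$. Join two elements of $\cK\cup\{0,R\}$, possibly equal, if their sum is congruent modulo $2^sQ$ to $2^{s+i}$ for some $0\le i<L$. Consecutive tails are adjacent, and last tails, $T$, and $R$ are adjacent to $0$. Also, $T_i-x_i$ is adjacent to $x_i$ and to $T_i+x_i$. So this graph is connected, and it has a loop at $R$, with $i=0$. Hence it has a closed walk of odd length $J\le7r^2$ that starts at $R$ and visits all vertices. Let $i_1,\dots,i_J$ be the values of $i$ along this walk, and set
\[
W=\sum_{j=1}^J(-1)^{j-1}2^{i_j+2L(J+1-j)}\,,\qquad\Theta=2^{2L(J+1)}\,,\qquad Y=W\Theta^4-W\Theta^3+\Theta^2-W\Theta+W\,.
\]
The number $Y<2^{s/20}$ is alternating with $4J+1$ terms. Its exponents modulo $L$ describe a closed walk $R=R_0,R_1,\dots,R_{4J+1}=R$, consisting of four copies of our walk and the loop. Finally, we define
\begin{gather*}
\delta=2^{s+L-1}-2^{s-1}+Y\,,\qquad u=2\delta=2^sQ+2Y\,,\qquad a_\pm=2^e\pm\delta\,,\\
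a=2^{e+s}+a_+\,,\qquad\rho=a-2^sa_+=2^e-2^{2s+L-1}+2^{2s-1}-2^sY+\delta\,.
\end{gather*}
The numbers $\delta$, $a_-$, and $\rho$ are alternating. Let $\cB$ be the set of tails of $\rho$ that lie strictly between $\delta$ and $\rho$. Its largest member is $b_1=(2^s-1)\delta$. Put $\Delta=\ell\,2^s$.

\begin{lemma}\label{lem:fold}
For every $b\in\cB$ there are a positive integer $c_b$ and some $R_b\in\cK\cup\{0,\delta\}$ such that $|b-c_bu-R_b|\le\Delta$. Every member of $\cK$ occurs as some $R_b$.
\end{lemma}

\begin{proof}
Let $Y=Y_0,\dots,Y_{4J}$ be the tails of $Y$, and let $Y_{4J+1}=0$. The members of $\cB$ are $b_1$, the number $b_2=2^{2s-1}-(2^sY-\delta)$, and the numbers $2^sY_j-(-1)^j\delta$ with $0\le j\le4J$. All of them are much larger than $u$.

We have $2^s(Y_{j-1}+Y_j)\equiv R_{j-1}+R_j$ modulo $2^sQ$. By downward induction, $2^sY_j=R_j\pm R+n\,2^sQ$ for an integer $n$ with $|n|\le Y$. Now $2^sQ\equiv-2Y$ modulo $u$, and $R=\delta+O(2^s)$. Hence
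\begin{equation}\label{eq:residue}
2^sY_j\pm\delta\equiv R_j+O(2^s)\pmod u\,.
\end{equation}
So for these members of $\cB$ we can take $R_b=R_j$, replacing $R$ by $\delta$ where it occurs. All of $\cK$ is obtained in this way. Next, $b_1=(2^{s-1}-1)u+\delta$.

It remains to deal with $b_2$. Since $L$ divides $s$, we can write $2^{2s-1}=R+n\,2^sQ$ with the integer $n=(2^{s-1}-2^{L-1})/Q$. Thus
\[
2^{2s-1}\equiv R-2nY=R-2^sY/Q+O(Y)\pmod u\,.
\]
The identity $Y=W(\Theta-1)(\Theta^3-1)+\Theta^2$ shows that $Y=1+4(J+1)Q+n'Q^2$ for an integer $n'$ with $|n'|\le Y$. Therefore $2^sY/Q=n'2^sQ+O(J2^s)\equiv O(J2^s)$ modulo $u$. Together with the case $j=0$ of~\eqref{eq:residue} this gives $b_2\equiv O(J2^s)$, and we take $R_{b_2}=0$.
\end{proof}

\section{Prices}\label{sec:prices}

In this section we assume that the instance is not solvable, and we construct a function $\pi$ for Theorem~\ref{thm:lower}. We write $x\ll y$ for $x=O(y/X)$, which implies $\ell^{10}x=o(y)$.

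The \emph{bins} are the numbers in the following table. Each of them is $2^j(1+O(1/X))$ for an integer $j$, called its \emph{exponent}.
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c|c}
$a$&$a_\pm,\rho$&$b\in\cB$&$\delta$&$T_i\pm x_i$&$T$&$x_i$&other tails of $x_i$, $\delta$\\\hline
$e+s$&$e$&$[s+2L,2s+L)$&$s+L-1$&$q+r(i+1)$&$q$&$p$&$\le p-r$
\end{tabular}
\end{center}
Two different bins have the same exponent only if both lie in $\{a_+,a_-,\rho\}$, in some $\{T_i+x_i,T_i-x_i\}$, or in $\{x_0,\dots,x_\star\}$. Bins outside $\cB$ are \emph{regular}. By Fact~\ref{fact:tails}, a cluster whose type is a regular bin $b$ supplies items of three kinds.
\begin{itemize}
\item Items of size $b$.
\item Items of size $b-b'$, where $b'=\|b\|_j\ll b$ is a bin. We call them \emph{steps from $b$ to $b'$}.
\item If $b$ is $a$, $a_+$, or $T_i+x_i$, one \emph{loose} item of size $2a_+$, $u$, or $2x_i$, respectively.
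\end{itemize}
We give the loose items $2a_+$, $u$, and $2x_i$ the \emph{levels} $e+s$, $e$, and $q$. Observe that no bin has approximately the size of a loose item, and that no regular bin has an exponent strictly between the logarithm of the size of a loose item and its level.

Fix a function $g\colon\{0,\dots,2^\ell\}\to\mathbb R$ with $g(0)=0$ and Lipschitz constant at most $2\ell\Lambda/k$, and put $h=H+g$. Set $\sigma=h(\rho)/\rho$ and $\zeta=2^sM/20$. We define $P(0)=0$, $P(b)=h(b)$ for regular bins, and
\[
P(b)=c_b\sigma u+P(R_b)-2\Lambda\Delta\qquad\text{for }b\in\cB\,.
\]
There are three kinds of \emph{pieces}, each with a size and a \emph{price}.
\begin{itemize}
\item For every $t\in[2^\ell]$ there is a \emph{filler} of size $t$ and price $h(t)$.
\item A step from $b$ to $b'$ has the price $P(b)-P(b')$.
\item The loose items $2a_+$, $u$, and $2x_i$ have the prices $2^{1-s}(h(a)-h(\rho))$, $\sigma u$, and $2x_ih(T)/T$, except that the price of $2x_\star$ is lowered by $\zeta$.
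\end{itemize}
The level of a filler or a step is the logarithm of its size. By Fact~\ref{fact:H}(c), a piece of size $v$ and level $\lambda$ has price at least $-v(\lambda+o(1))$. For loose items this is an equality. Moreover, $P(b)=-b(j+o(1))$ for a regular bin of exponent $j$, and $P(b)=-b(e+o(1))$ for $b\in\cB$. We write $\pr(\cM)$ for the total price of a multiset $\cM$ of pieces.

For $w\ge1$ let $\lambda(w)$ be the maximum of $\log w$ and the levels of all loose items of size at most $(1+\ell^{-3/2})w$. Suppose that $\cM$ has total size $w+z$, where $w,z\ge0$. Every price is at most $2\ell$ times the size in absolute value, so
\begin{equation}\label{eq:excess}
\pr(\cM)+(\Lambda-1)z\ge2\ell(w+z)\qquad\text{if }z\ge\ell^{-3/2}w\,.
\end{equation}
If $z<\ell^{-3/2}w$, then all levels in $\cM$ are at most $\lambda(w)+o(1)$. So for $w\ge1$ we always have
\begin{equation}\label{eq:basic}
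\pr(\cM)+(\Lambda-1)z\ge-w(\lambda(w)+o(1))+z\,.
\end{equation}
The next lemma shows that it does not pay to replace the top of a large filler by small pieces.

\begin{lemma}\label{lem:slope}
If $b$ is a regular bin and $1\le w\le b/4$, then $H(b)-H(b-w)\le-w(\lambda(w)+1/4)$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:H}(b) and~(c) the left side is at most $-w(\log w+1)$. So we may assume that $f=\lambda(w)$ is the level of a loose item and that $w<2^{f-1/2}$. The exponent of $b$ is then at least $f$.

Suppose first that $f=e$, $b=\rho=2^e-b_1$, and $w<2b_1$. By Fact~\ref{fact:H}(a) the left side equals $-2ew+H(b_1)-H(b_1+w)$. Write $b_1=B+z$, where $2^{s+L}$ divides $B$ and $0\le z<2^{s+L}\le2w$. Then $\dig(B)\le L+s/20\le s/10$. Since digit sums are subadditive, Fact~\ref{fact:H}(c) gives
\[
H(b_1)-H(b_1+w)\le ws/5+H(z)-H(z+w)\le w\bigl(s/5+\log w+O(1)\bigr)\le(e-1)w\,,
\]
as required.

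In all other cases $b=B+z$, where $B$ is a positive multiple of $2^f$, the number $|z|\ll2^f$ is $0$ or a bin, and $|z|\le(1/2+O(\ell^{-3/2}))w$. Indeed, $|z|$ is $a_+$ for $f=e+s$, it is $\delta$ or $b_1$ for $f=e$, and it is $0$, $x_i$, or $2^{s-1}-Y$ for $f=q$. For $|m|<2^f$ we have $\dig(B+m)\ge\dig(2^f+m)$, so we may assume that $B=2^f$. With $y=w-z\le0.71\cdot2^f$, the assertion becomes
\[
\Gamma_f(-y)-y/4\ge\Gamma_f(z)-z/4\,.
\]
Put $F(y)=y(f-\log y)$. The left side is at least the concave function $F(y)-y/4$, which exceeds $2^f/6$ at $0.71\cdot2^f$. The right side is $F(|z|)-2\max\{z,0\}-z/4+o(|z|)=o(2^f)$. So it suffices to check the smallest possible value of $y$. If $z\ge0$, then $y\ge(1-O(\ell^{-3/2}))z$, and we get at least $F(z)-z/4-o(z)$. If $z<0$, then $y\ge2.9|z|$, and we get at least $F(|z|)+|z|$. Both bounds suffice.
\end{proof}

\begin{lemma}\label{lem:bins}
Let $b$ be a bin or $0$, and let $\cM$ be a multiset of pieces of total size $b+z$, where $z\ge0$. Then
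\[
S=\pr(\cM)+(\Lambda-1)z-P(b)
\]
is non-negative. Moreover, if $\cM$ contains a filler of size $t$, and the other pieces of size at most $t$ have total size $\tau$, then $S\ge\min\{t,\tau\}/10$.
\end{lemma}

\begin{proof}
We use induction on $b$, setting $t=\tau=0$ if no filler is specified. If $z\ge\ell^{-3/2}b$, then~\eqref{eq:excess} and $P(b)\le0$ give $S\ge b+z\ge t$. So we assume $z<\ell^{-3/2}b$.

Three times we shall \emph{reduce} to a smaller $b'$. This means that we remove steps or loose items of size at least $1.9b'$ each, and perhaps add fillers of size $1$, in such a way that the quantity $S'$ formed for $b'$ is at most $S$. This finishes the argument. Indeed, if $t$ is smaller than the removed pieces, then $\tau$ does not decrease and the induction hypothesis applies. Otherwise $t\ge1.9b'$, and the previous paragraph gives $S'\ge t$.

\smallskip\noindent\emph{First case: $b\in\cB$.}
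If $\cM$ contains $c_b$ copies of the loose item $u$, we remove them and add $\Delta$ fillers of size $1$. The new total size is $R_b+z'$ with $z\le z'\le z+2\Delta$, and the term $2\Lambda\Delta$ in $P(b)$ shows that we have reduced to $R_b$. Otherwise, the pieces other than these loose items have a total size $w\ge u+R_b-\Delta\ge0.99u$, and their levels are at most $\log w$. With $F(y)=y(e-\log y)$ we get
\[
S\ge(1-o(1))F(w)-(1+o(1))F(R_b)\,.
\]
Since $w\le2^{2s+L}$ and $R_b\le\delta$, we have $F(w)\ge ws/3$ and $F(w)\ge1.9F(R_b)$. Hence $S\ge w\ge t$.

\smallskip\noindent\emph{Second case: $b$ is regular, and all pieces are smaller than $3b/4$.}
Let $j$ be the exponent of $b$. Let $w$ be the total size of the pieces that are not loose items of level $j$. Their price is at least $-(j-0.4)w$. As $t\le w$, it suffices to prove $S\ge w/5$. This is clear unless $j\in\{e,q,e+s\}$.

If $j=e$, it suffices to know that $h(b)\le\sigma b$. For $b=\rho$ this is an equality. For $b=a_\pm$ it follows from $\Gamma_e(\pm\delta)=o(b_1)$, $\Gamma_e(-b_1)\ge b_1$, and $g(a_\pm)/a_\pm-g(\rho)/\rho=o(b_1/2^e)$.

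If $j=q$, then $b=T$ and $S\ge w/3+z-c_\star\zeta$, where $c_\star\le2M$ is the number of loose items $2x_\star$ in $\cM$. If $c_\star\ge1$, then by Lemma~\ref{lem:knapsack} the total size $T+z-w$ of the loose items is not $T$. As it is a multiple of $2^sM^2$, we obtain $w+z\ge2^sM^2\ge10c_\star\zeta$, and thus $S\ge w/5$.

If $j=e+s$, then $b=a$. If there are $2^{s-1}$ loose items $2a_+$, we remove them and reduce to $\rho$. Otherwise $w\ge2.9\rho$, and the other pieces have levels at most $\log w$. Therefore
\[
S\ge w\bigl(\max\{0.4,e+s-\log w\}-o(1)\bigr)-\rho(s+o(1))\,.
\]
For $w\ge10s\rho$ this is at least $w/5$. For smaller $w$ the maximum is at least $0.9s$, with the same conclusion.

\smallskip\noindent\emph{Third case: $b$ is regular, and some piece has size $v\ge3b/4$.}
This piece is not loose. Put $w=b-v\ge-z$. The multiset $\cM'$ of the other pieces has total size $w+z\ge\min\{t,\tau\}$, so it suffices to show $S\ge(w+z)/10$. If the large piece is a filler, then
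\begin{equation}\label{eq:filler}
S\ge\Lambda z/2\quad\text{for }w\le0\qquad\text{and}\qquad S\ge w/5+z\quad\text{for }w>0\,.
\end{equation}
The first estimate holds because $h$ is $3\ell$-Lipschitz, and the second follows from~\eqref{eq:basic} and Lemma~\ref{lem:slope}.

Now let the large piece be a step from $b^*$ to $b'$. Then $b$ and $b^*$ have the same exponent $j$. If $b^*=b$, we remove the step and reduce to $b'$. Otherwise write $b=2^j+y$ and $b^*=2^j+y^*$. In each of the three groups of bins with a common exponent, either $y=-y^*$, or one of $|y|$, $|y^*|$ is $\ll$ the other. Furthermore, $b'=|y^*|$ or $b'\ll|y^*|$.

The price of the step differs from that of the filler of the same size by $O(\ell b')$. So~\eqref{eq:filler} settles the case $b'\ll|b-b^*|$. We may therefore assume that $b'=|y^*|$ and that $y=-y^*$ or $|y|\ll b'$. If $y^*>0$, then $b^*$ is $a_+$ or $T_i+x_i$, so that $y=-y^*$ and $z\ge-w=b'$. Again~\eqref{eq:filler} suffices.

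Finally, let $y^*=-b'$. Then $w=y+2b'$, and Fact~\ref{fact:H}(a) yields
\[
S=S_1+\bigl(H(b')-P(b')\bigr)-\Gamma_j(y)+o(b')\,,\qquad\text{where }S_1=\pr(\cM')+(\Lambda-1)z+jw\,.
\]
Suppose that $|y|\ll b'$, so that $\Gamma_j(y)=o(b')$. By~\eqref{eq:basic} we have $S_1\ge w(j-\lambda(w)-o(1))+z$. If $j=p$, then $\lambda(w)\le j-2$ and $H(b')-P(b')=o(b')$. Otherwise $b^*=\rho$ and $b'=b_1$, and then $\lambda(w)=j$ and $H(b')-P(b')\ge b's/3$. In both cases $S\ge w+z$.

The last possibility is $y=b'$. Here $b'$ is $\delta$ or some $x_i$, and $w=3b'$. By~\eqref{eq:excess} we may assume $z<\ell^{-3/2}w$. Then $\cM'$ contains at most one loose item of size about $2b'$, and its level is at most $j$. The remaining pieces have total size at least $(1-o(1/\ell))b'$ and levels at most $\log(3b')+o(1)$. Hence
\[
S_1\ge b'(j-\log b'-\log3-o(1))+z\,,\qquad\text{while}\qquad\Gamma_j(b')=b'(j-\log b'-2+o(1))\,.
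\]
As $2-\log3>0.41$, we get $S\ge0.4b'+z\ge(w+z)/10$.
\end{proof}

We now choose $g$. For $v\in\ZZ$ let $\pi(v)$ be the minimum of $\pr(\cM)+\Lambda\,|v'-v|$ over all multisets $\cM$ of pieces, where $v'$ denotes the total size of $\cM$. Only multisets with $v'\le3|v|$ matter, so $\pi(v)$ depends continuously on $g$. The function $\pi$ is subadditive and satisfies $|\pi(v)|\le\Lambda|v|$. Thus $t\mapsto-k^{-1}\sum_{j<\ell}\pi(t^{(j)})$ vanishes at $0$ and has Lipschitz constant at most $2\ell\Lambda/k$. By Brouwer's fixed point theorem we can choose $g$ equal to this function. Then~\eqref{eq:h} holds.

\begin{lemma}\label{lem:dual}
For this choice of $g$ we have $\alpha(aU-1)\ge\bigl(2(ka+P(a))/k^2-1\bigr)U$.
\end{lemma}

\begin{proof}
We verify~\eqref{eq:dual} with $\Pi=P(a)$. The value of $\pi$ at the size of a piece is at most its price, so $\pi\le h$. Take multisets $\cM_1$ and $\cM_2$ attaining $\pi(a-t-\tau)$ and $\pi(\tau)$. Adding fillers of size $1$, we may assume that their total sizes are at least $a-t-\tau$ and $\tau$. Let $\cM$ consist of $\cM_1$, $\cM_2$, and, if $t>0$, a filler of size $t$. If $a+z$ is its total size, then
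\[
\pi(a-t-\tau)+\pi(\tau)+h(t)=\pr(\cM)+\Lambda z\,.
\]
If all pieces in $\cM_2$ have size at most $t$, then Lemma~\ref{lem:bins} bounds this from below by $P(a)+\tau/10$. Otherwise $z\ge t-\tau\ge\tau$, and the same lemma gives $P(a)+z\ge P(a)+\tau$. So Theorem~\ref{thm:lower} applies.
\end{proof}

\section{The packing}\label{sec:packing}

We first describe a \emph{plan} for distributing items, which involves rational numbers of clusters and does not depend on whether the instance is solvable. For a regular bin $b$, let $k_b\in[k,k+\ell]$ be the number of items of a cluster of type $b$ that are not loose. Each of these items is put into its own bin $b$. An item of size $b$ closes this bin, while a step to $b'$ turns it into an open bin $b'$.

Start with one cluster of type $a$ and $n_0=k_a+2^{1-s}$ bins $a$. Of these bins, $k_a$ are used as just described. The others receive $2^{s-1}$ loose items $2a_+$ per bin, which uses up the one such item that we have and leaves $2^{1-s}$ open bins $\rho$. The other bins are treated in decreasing order by the following rules.
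\begin{enumerate}
\item Every bin $b\in\cB$ receives $c_b$ loose items $u$ and turns into a bin $R_b$, or is closed if $R_b=0$.
\item The loose items $u$ not needed for (a) are put into bins $\rho$, namely $c_\rho=\lfloor\rho/u\rfloor$ per bin. These bins are closed.
\item The loose items $2x_i$ close as many bins $T$ as their total size divided by $T$.
\item For all other open bins $b$ we create the required number of clusters of type $b$.
\end{enumerate}

Let us check that this is possible. There are $s-1$ bins $a_+$, so there are $\nu_+=(s-1)/k_{a_+}$ loose items $u$. A cluster of type $\rho$ has at most $s/2$ steps to $b_1$, and all other members of $\cB$ are less than $2^{2s}$. So the number $\kappa$ of items $u$ needed for it in~(a) is at most $0.6s\,2^{s-1}$. The number $\nu_\rho$ of clusters of type $\rho$ has to solve
\[
k_\rho\nu_\rho+(\nu_+-\kappa\nu_\rho)/c_\rho=2^{1-s}\,.
\]
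Since $0.6s/k<\nu_+\le1$ and $c_\rho>2^s$, this linear equation has a solution with $2^{-s}\le k_\rho\nu_\rho\le2^{1-s}$ and $\kappa\nu_\rho<\nu_+$. By Lemma~\ref{lem:fold}, rule~(a) opens between $\nu_\rho$ and $\ell\nu_\rho$ copies of every bin in $\cK$. The bins $T_i+x_i$ arise in no other way, so the number $\nu_i$ of loose items $2x_i$ satisfies
\begin{equation}\label{eq:nu}
\nu_\rho/(2k)\le\nu_i\le\ell\nu_\rho/k\,.
\end{equation}
In particular, there are enough bins $T$ for~(c).

Sizes add up exactly in this plan, except in (a) and (b). The total discrepancy there is at most
\begin{equation}\label{eq:discrepancy}
\ell\nu_\rho\Delta+u\nu_+/c_\rho\le2\ell^2/k+2u^2/\rho=o(1)\,.
\end{equation}
Let $\alpha_0$ be the total cost of all clusters divided by $n_0$. There are $O(r^2)$ bins and $k\le2^r$, so all numbers in the plan can be computed in time polynomial in $r$.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
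Suppose first that the instance is solvable. We can then carry out rule~(c) with whole items and exactly filled bins. The items $2x_\star$ go into $\nu_\star/M$ bins, each filled according to the solution in Lemma~\ref{lem:knapsack}. For $i\notin\{0,\star\}$ the remaining items $2x_i$ go into bins containing $M$ of them and $My_i$ items $2x_0$. The remaining items $2x_0$ are packed $M$ to a bin. By~\eqref{eq:nu} the numbers $\nu_i$ agree up to a factor $2\ell$, whereas $X^{r+1}/M$ and all $y_i$ are at most $1/Z$. So we do not run out of any kind of item.

Next we add clusters of type $1$, which supply items of size $1$ at cost $2/k$ each. We use these items to fill the gaps left by (a) and (b), and to give one more item to every bin $a$. By~\eqref{eq:discrepancy} this costs less than $n_0$. Now multiply all numbers of clusters and bins by a common denominator, which can be chosen to be at most $2^{r^{O(1)}}$. The items put into one bin $a$ and its successors form a group of total size between $a+1$ and $2a$. So Lemma~\ref{lem:glue} proves part~(a) of the theorem.

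Suppose now that the instance is not solvable, and take the prices from Lemma~\ref{lem:dual}. Call $2(kv+\pr)/k^2$ the \emph{value} of a piece of size $v$ and price $\pr$, and call $2(kb+P(b))/k^2$ the value of a bin $b$. By~\eqref{eq:h}, the cost of a cluster of type $b$ is
\[
2b=\frac2{k^2}\Bigl(k\bigl(kb+h(b)\bigr)+\sum_{j<\ell}\bigl(kb^{(j)}+\pi(b^{(j)})\bigr)\Bigr)\,,
\]
which is at most the total value of its items. Whenever the plan treats a bin, its value equals the value of the items it receives plus the value of the bin it turns into, with two exceptions. In rules (a) and (b) there are errors, which add up to $o(1)$ by the estimate~\eqref{eq:discrepancy}. In rule~(c), every item $2x_\star$ is worth $2\zeta/k^2$ less than its share of a bin $T$. Summing over the plan, we obtain
\[
n_0\alpha_0\le n_0\cdot\frac{2(ka+P(a))}{k^2}-\frac{2\zeta\nu_\star}{k^2}+o(1)\,.
\]
By~\eqref{eq:nu} we have $\nu_\star\ge2^{-s}/(4k^2)$. Since $n_0\le2k\le2^{r+1}$ and $M\ge2^{r^3}$, this gives $2\zeta\nu_\star/k^2\ge M/(40k^4)\ge5n_0$. Therefore $2(ka+P(a))/k^2\ge\alpha_0+4$, and Lemma~\ref{lem:dual} proves part~(b).
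\end{proof}

\end{document}
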